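\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\e}{\epsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\gt}{\nabla_{\theta}}

\begin{document}

\title{\bf Cross-Newell equations for hexagons and triangles without gradient structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cross-Newell equations for hexagons and triangles are studied in isotropic systems that need not have a Lyapunov functional. Under spectral nondegeneracy conditions, every steady solution that is locally close to a regular pattern is proved to obey the equations on large scales. No modulation ansatz is made, and the size and orientation of the cells may vary by amounts of order one. On the whole plane such a solution is exactly periodic. Nongradient triangles can drift when sheared, and their equations are then of first order. In this case the large-scale steady patterns are proved to be exactly the conformal images of the regular lattice. Their phases are harmonic, and exact steady solutions carrying any dislocation are constructed on large annuli. An explicit system with linearly stable drifting triangles is given.
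\end{abstract}

\section{Introduction}

Cellular patterns built on three resonant wavevectors come in two kinds. Hexagons are unchanged by a half turn, whereas triangles are not. Both occur in experiments (see the references in~\cite{hoyle}), usually in systems without a Lyapunov functional, and in a large container the size, shape and orientation of the cells vary from place to place.

Cross and Newell~\cite{cn} described such variations for rolls by an equation for the local phase, and Passot and Newell~\cite{pn} related its flux-divergence form to a catalogue of harmonic defects. Linear phase equations for hexagons near onset are given, for example, in~\cite{ep}. Hoyle~\cite{hoyle} derived the fully nonlinear equations for hexagons and triangles in gradient systems by formal averaging. For nongradient systems she proposed a second-order form with undetermined coefficients, and noted that harmonic defects can then no longer be assumed.

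Phase equations have since been justified for waves with one phase~\cite{dsss,mz}. The closest result for two phases is that of Melinand and Rodrigues~\cite{mr}, who justify a modulation system with both first- and second-order terms for small perturbations of one fixed doubly periodic wave. Ortner and Theil~\cite{ot} construct atomistic crystals close to given solutions of nonlinear elasticity. These results concern solutions prepared near a given wave or modulation. They do not say whether an arbitrary steady cellular pattern obeys a phase equation.

The present paper proves that it does, with or without gradient structure, provided only that the pattern is locally within a fixed tolerance of a regular one. Slow variation is a conclusion: at distance $R$ from boundaries and defects the wavevector gradients are $O(1/R)$ in the mean (Theorem~\ref{t1}). The second-order form of~\cite{hoyle} is confirmed for hexagons, but it fails for triangles that drift when sheared. Their steady phase equations are the Cauchy-Riemann equations, and every holomorphic function with wavenumbers in the allowed band is realised by exact steady solutions (Theorem~\ref{t2}). Wave-like phase motion in other driven, overdamped lattices is known~\cite{lr,pb}, as are conformal lattices of particles in external fields~\cite{rp}. Here the medium is homogeneous and isotropic.

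The equations are derived in \S 2, and are proved to hold for steady patterns in \S 3. Conformal triangles are constructed in \S 4. Explicit examples are given in \S 5, defects are discussed in \S 6, and \S 7 concludes.

\section{Derivation of the Cross-Newell equations}

The governing equation is taken to be
\begin{equation}\label{gov}
Mw_t=\Delta w+f(w),\qquad w(x,t)\in\mathbb R^n,\quad x\in\mathbb R^2,
\end{equation}
where $f$ is smooth and $M$ is a constant matrix. This includes reaction-diffusion systems. Since $M$ may be singular, it also includes Swift-Hohenberg equations, with $w=(u,u+\Delta u)$.

The plane is identified with $\mathbb C$, with $\partial=\frac12(\partial_1-i\partial_2)$ and $\db=\frac12(\partial_1+i\partial_2)$. A dot denotes the real scalar product, and $D$ and $D^2$ denote the Jacobian and Hessian. Let $\zeta=e^{2\pi i/3}$ and $e_j=\zeta^j$. The three phases $\theta_j=e_j\cdot\theta$ are encoded in one complex phase $\theta$, defined modulo the lattice $\Lambda=\{\lambda: e_j\cdot\lambda\in2\pi\mathbb Z \text{ for all } j\}$. If $K=D\theta$, $\kappa=\partial\theta$ and $\nu=\db\theta$, the wavevectors ${\bf k}_j=\nabla\theta_j$ satisfy
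\begin{equation}
|{\bf k}_j|^2=k^2+2\,{\rm Re}(se_j),\qquad k^2=|\kappa|^2+|\nu|^2,\qquad s=\kappa\nu .
\end{equation}
Thus $s$ measures shear. The matrix $K$ is called regular if $\nu=0$, and is then identified with $\kappa$. For constant $K$ the Laplacian acts on functions of $\theta$ as
\begin{equation}
\Delta_K=(K^T\gt)^2=k^2\Delta_\theta+4s\,\partial_\theta^2+4\bar s\,\db_\theta^2 .
\end{equation}

The following assumptions are made for $k$ in a neighbourhood of a compact interval $I\subset(0,\infty)$. The bracket $\langle\,,\rangle$ is the bilinear product averaged over a cell.
\begin{itemize}
\item[(A1)] There is a smooth family of $\Lambda$-periodic solutions $W(\theta;k)$ of $k^2\Delta_\theta W+f(W)=0$ with $W(\zeta\theta;k)=PW(\theta;k)$, where $P$ is an invertible matrix commuting with $M$ and $f$. (For a pattern with ordinary threefold symmetry $P$ is the identity.)
\item[(A2)] The periodic kernel of $L=\Delta_K+f'(W)$ is two-dimensional and spanned by the components of $\gt W$. There are adjoint null functions $\psi=(\psi_1,\psi_2)$ with $\langle\psi,Mb\cdot\gt W\rangle=b$ for all $b\in\mathbb R^2$.
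\item[(A3)] The Bloch operator $L_\xi=(K^T\gt+i\xi)^2+f'(W)$ is invertible on periodic functions unless $\xi$ belongs to the reciprocal lattice.
\end{itemize}
These say that translations are the only stationary neutral modes of the regular pattern, as is the case strictly inside a stability balloon.

By (A2) the bordered operator
\begin{equation}\label{bord}
(Y,m)\longmapsto\big(L_\xi Y+Mm\cdot\gt W,\ \langle\psi,MY\rangle\big)
\end{equation}
is invertible at $\xi=0$, and hence uniformly for small $\xi$. The implicit function theorem therefore gives, for small $\nu$, distorted patterns $W(\theta;K)$ and frequencies $\omega(K)\in\mathbb C$ such that
\begin{equation}\label{prof}
\Delta_KW+f(W)=M\omega\cdot\gt W .
\end{equation}
They are normalised by $\langle\psi,M(W(\cdot;K)-W(\cdot;k))\rangle=0$, and depend smoothly on $k$ and $s$ alone. Uniqueness and (A1) give $W(\zeta\theta;\zeta K)=PW(\theta;K)$ and $\omega(k,\zeta^2s)=\zeta\omega(k,s)$. Differentiating (\ref{prof}) and pairing with $\psi$ then shows that
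\begin{equation}\label{drift}
\omega=c(k)\,\bar s+O(|s|^2),\qquad c=4\langle\psi_1+i\psi_2,\db_\theta^2W\rangle .
\end{equation}

When $\omega(K)=0$, the function $V_p(x)=W(\vartheta+Kx;K)$, with parameters $p=(\vartheta,K)$, is a steady solution. The linearisation about it is again written $L$. For a vector field $b(x)$ define
\[
Eb=b\cdot\gt W+W_K[Db],
\]
where the subscript $K$ denotes a derivative and the coefficients are evaluated at $(\vartheta+Kx;K)$. Then
\begin{align}
LEb&=M\omega_K[Db]\cdot\gt W+Q[D^2b]+W_K[D\Delta b],\label{LE}\\
Q[D^2b]&=\Delta b\cdot\gt W+2\sum_l(K^T\gt)_l\,W_K[\partial_lDb].
\end{align}
The last two terms of (\ref{LE}) come from the product rule. The terms in $b$ and $Db$ can be found by taking $b$ affine, when (\ref{LE}) is the derivative of (\ref{prof}) with respect to $p$. Finally, put
\begin{equation}
A(K)[D^2b]=\langle\psi,Q[D^2b]\rangle ,
\end{equation}
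where $\psi$ now denotes the normalised adjoint null functions at $K$.

The phase equations follow formally on setting $X=\e x$, $\theta=\Theta/\e$ and $w=W(\theta;D\Theta)+\e w_1+\cdots$. At leading order $\theta_t=\omega(K)$, as usual in modulation theory~\cite{dsss,mr}. Two cases will be considered.

\medskip\noindent{\it Drift-free patterns.} Here $\omega\equiv0$. This holds in gradient systems, where a periodic pattern cannot travel. It also holds for hexagons in any system, because the half turn fixes $k$ and $s$ but reverses $\omega$. With $T=\e^2t$, the solvability condition for $w_1$ is
\begin{equation}\label{cnh}
\Theta_T=A(D\Theta)[D^2\Theta].
\end{equation}
The right-hand side is invariant under rotations of $X$, and is multiplied by $\zeta$ when $\Theta$ is. Of $\partial^2\Theta$, $\partial\db\Theta$, $\db^2\Theta$ and their conjugates, only two are compatible with these symmetries at a regular $K$, so that
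\begin{equation}\label{Areg}
A(\kappa)[D^2\Theta]=\alpha(k)\,\partial\db\Theta+\beta(k)\,\frac{\kappa}{\bar\kappa}\,\overline{\partial^2\Theta}.
\end{equation}
The symbol $b\mapsto A[b\otimes\xi\otimes\xi]$ has determinant $(|\alpha|^2-|\beta|^2)|\xi|^4/16$. In the drift-free case it is assumed that $|\alpha|\ne|\beta|$ on $I$, which means that neither phase diffusivity vanishes.

\medskip\noindent{\it Drifting triangles.} Here $c\neq0$ on $I$. No symmetry forbids this when the half turn is absent, and \S 5 shows that it occurs. With $\tau=\e t$, the Cross-Newell equation is of first order:
\begin{equation}\label{cnt}
\Theta_\tau=\omega(D\Theta)=c\,\overline{\partial\Theta\,\db\Theta}+O(|\db\Theta|^2).
\end{equation}
A small disturbance $u$ of $\Theta=\kappa X$ obeys $u_\tau=c\bar\kappa\,\partial\bar u$, and so $u_{\tau\tau}=\frac14|c|^2k^2\Delta u$. It propagates with speed $|c|k/2$. For small shear the steady form of (\ref{cnt}) is
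\begin{equation}\label{CR}
\db\Theta=0 .
\end{equation}

The expansion serves only to identify (\ref{cnh}) and (\ref{cnt}). The proofs below do not assume that it is valid.

\section{Cross-Newell equations for steady patterns}

A steady solution $w$ of (\ref{gov}) on an open set will be called {\it locally regular} if there is a $C^2$ phase $\theta$, possibly multivalued with periods in $\Lambda$, such that everywhere
\begin{equation}\label{locreg}
|\partial\theta|\in I,\qquad |\db\theta|+|D^2\theta|+|w-W(\theta;|\partial\theta|)|\le\delta .
\end{equation}
The tolerance $\delta$ is small but independent of the size of the set. In particular, (\ref{locreg}) allows distortions on the scale of a single cell.

The two cases are treated together, by a compactness argument of the kind introduced for linear homogenisation by Avellaneda and Lin~\cite{al}. Let $I'$ be a compact interval slightly larger than $I$. In the drift-free case let ${\cal K}=\{k\in I',\,|\nu|\le\nu_0\}$ with $\nu_0$ small, and let ${\cal A}=A$. In the drifting case let ${\cal K}=\{k\in I',\,\nu=0\}$ and ${\cal A}[D^2b]=\Delta b$, which has the form (\ref{Areg}) with $\alpha=4$ and $\beta=0$. In both cases $V_p$ is steady for $K\in\cal K$. Discs of radius $r$ are written $B_r$. Constants $C$ depend only on the system and on $I$, unless a subscript shows otherwise.

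\medskip\noindent{\it The linearised equation.} In the drift-free case (A3) must first be extended to all of $\cal K$. For $\xi$ away from the reciprocal lattice this follows by compactness. For small $\xi$ and $b\in\mathbb C^2$, let $H=-b\otimes\xi\otimes\xi$ and
\[
Y=e^{-i\xi\cdot x}E(be^{i\xi\cdot x})+Z,\qquad LZ=MA[H]\cdot\gt W-Q[H],
\]
with $Z=O(|H|)$ periodic. By (\ref{LE}), the operator (\ref{bord}) maps $(Y,-A[H])$ to $\big(O(|\xi|^3|b|),\,b+O(|\xi||b|)\big)$. Given a null function $Y'$ of $L_\xi$, choose $b$ so that the second entry equals $\langle\psi,MY'\rangle$. Comparing with the image of $(Y',0)$ gives $A[H]=O(|\xi|^3|b|)$. The symbol of $A$ is invertible when $\nu_0$ is small, so for small $\xi\ne0$ it follows that $b=0$, and hence that $Y'=0$.

Now let $K\in\cal K$ in either case, and suppose that $Lv=0$ on $\mathbb R^2$ with $v=O(|x|^{9/4})$ at infinity. It will be shown that
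\begin{equation}\label{class}
v=Eb+Z,\qquad {\cal A}(K)[D^2b]=0,\qquad |Z|\le C|D^2b|,
\end{equation}
where $b$ is a polynomial of degree at most two and $Z$ is periodic. In the drifting case, moreover, $\db b$ is a constant bounded by $C|D^2b|$.

The Floquet transform of $v$ is a distribution in $\xi$ annihilated by $L_\xi$, so by (A3) it is supported on the reciprocal lattice. Hence $v$ is a polynomial in $x$ with periodic coefficients, as in~\cite{kp}, and its degree is at most two. The quadratic coefficients lie in the kernel of $L$, so a quadratic $b$ can be chosen with $v-Eb=Y_0+\sum_l x_lY_l$, where the $Y$'s are periodic. The terms of (\ref{LE}) linear in $x$ give
\[
LY_l=-M\omega_K[\partial_lDb]\cdot\gt W .
\]
Pairing with $\psi$ shows that both sides vanish. Thus $\omega_K[Db]$ is constant, and $Y_1$ and $Y_2$ can be absorbed into the linear part of $b$. What remains is a periodic $Z$ with
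\[
LZ=-M\omega_K[Db]\cdot\gt W-Q[D^2b],\qquad\text{whence}\qquad \omega_K[Db]+A[D^2b]=0 .
\]
Absorbing the kernel component of $Z$ into $b(0)$ gives the bound on $Z$. In the drift-free case $\omega_K=0$, and (\ref{class}) follows. In the drifting case $\omega_K[Db]=c\,\overline{\kappa\db b}$, so $\db b$ is a constant of the stated size and $\Delta b=0$.

\medskip\noindent{\it Local wavevectors.} The tangent vectors to the family $V_p$ are the functions $E(\dot\vartheta+\dot Ky)$ of $y$, with $\dot K$ tangent to $\cal K$. Fix $r_0$ so large that $B_{r_0}$ contains a cell and its translates by two basic periods. If a tangent vector vanishes on $B_{r_0}$, subtracting its values on these cells gives $\dot K=0$, and then $\dot\vartheta=0$. Hence $p\mapsto V_p$ is an immersion into $L^2(B_{r_0})$. The local nearest-point map $\Pi$, with values in parameter space, is therefore smooth, with uniform bounds by compactness.

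By (\ref{locreg}), $w(x+\cdot)$ is within $C\delta$ of the pattern with parameters $(\theta(x),\partial\theta(x))$. The fitted phase and wavevectors, and the error of the fit, are defined by
\begin{equation}
p(x)=(\vartheta(x),K(x))=\Pi\,w(x+\cdot),\qquad d(x)=\sup_{|y|\le r_0+1}|w(x+y)-V_{p(x)}(y)| .
\end{equation}
Both $d$ and $K-\partial\theta$ are $O(\delta)$. Translating $V_p$ by $y$ changes $p$ to $p^y=(\vartheta+Ky,K)$, so $D\Pi(V_p)[\partial_lV_p]=(\partial_l(Ky),0)$. On the other hand $\partial_lp=D\Pi(w)[\partial_lw]$. Since $|\Delta(w-V_p)|\le C|w-V_p|$, interior estimates bound $w-V_p$ in $H^1(B_{r_0})$ by $Cd$. Therefore
\begin{equation}\label{fit}
|D\vartheta-K|+|DK|\le Cd .
\end{equation}

Introduce the weighted average
\[
d_N(x)=\Big(\int_{|y|\le N}d(x+y)^4(1+|y|)^{-3}\,dy\Big)^{1/4}.
\]
For $1\le r\le N$ the $L^4$ norm of $d$ on $B_r(x)$ is at most $Cr^{3/4}d_N(x)$. By (\ref{fit}) and Morrey's inequality, $K$ varies there by at most $Cr^{5/4}d_N(x)$. A second application, to $\vartheta(x+y)-K(x)y$, gives
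\begin{equation}\label{growth}
|p(x+y)-p(x)^y|\le C(1+|y|)^{9/4}d_N(x),\qquad |y|\le N .
\end{equation}

\medskip\noindent{\it A local form of the phase equation.} Let $\hat\vartheta$ be the convolution of $\vartheta$ with a standard mollifier of radius $\ell$. For each $\eta>0$ there are $\ell$, $N\ge\ell+r_0+2$ and $t>0$ such that
\begin{equation}\label{local}
|{\cal A}(K)[D^2\hat\vartheta]|\le\eta\,d_N,\qquad d\le C|D^2\hat\vartheta|+\eta\,d_N
\end{equation}
hold at $x$ whenever $w$ is locally regular on $B_{2N}(x)$ and $d_N(x)\le t$. The constant $C$ is independent of $\eta$, and none of these constants changes when $\delta$ is reduced.

To prove this, fix $\ell$ and consider any sequence of solutions $w_n$, with $x=0$, $N_n\to\infty$ and $t_n=d_{N_n}(0)\to0$. If $t_n=0$ then (\ref{local}) is immediate from (\ref{growth}), so let $t_n>0$ and put
\[
v_n=(w_n-V_{p_n(0)})/t_n .
\]
Then $t_n|v_n(y)|\le d(y)+C|p_n(y)-p_n(0)^y|$, so the $L^4$ norm of $v_n$ on $B_1(y)$ is at most $C(1+|y|)^{9/4}$ for $|y|\le N_n-1$. Also $|\Delta v_n|\le C|v_n|$. Along a subsequence, therefore, $p_n(0)$ converges modulo $\Lambda$ to some $p$, and $v_n$ converges locally uniformly to a solution $v$ of $Lv=0$ with the same growth. This solution has the form (\ref{class}).

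The residual of the fit is orthogonal to the tangent space. Dividing this condition by $t_n$ shows that $(p_n(y)-p_n(0)^y)/t_n$ converges locally uniformly to the coordinates $(\dot\vartheta(y),\dot K(y))$ of the orthogonal projection of $v(y+\cdot)$ on the tangent space at $p^y$.

Let $b_y$ be the affine Taylor polynomial of $b$ at $y$, with its $\db b$ term omitted in the drifting case. Then $Eb_y$, viewed from $y$, is a tangent vector with phase coordinate $b(y)$. The remainder $E(b-b_y)+Z$, evaluated at $y+z$ with $|z|\le r_0+1$, is periodic in $y$ and bounded by $C|D^2b|$. Hence
\[
\dot\vartheta(y)=b(y)+\text{(a periodic function bounded by }C|D^2b|),
\]
and $\limsup d(0)/t_n\le C|D^2b|$. Taking second differences of $\dot\vartheta$ over periods and using (\ref{growth}) gives $|D^2b|\le C$. Two derivatives of the mollifier reduce the periodic part to $O(\ell^{-2})$, so
\[
D^2\hat\vartheta_n(0)/t_n\to D^2b+O(\ell^{-2}).
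\]
Since ${\cal A}[D^2b]=0$, both inequalities (\ref{local}) hold for large $n$ once $\ell$ has been chosen with $C\ell^{-2}<\eta$. With this $\ell$ there can be no sequence of counterexamples, which proves the claim.

\medskip\noindent{\it Slow variation.} By (\ref{growth}),
\begin{equation}\label{moll}
|D\hat\vartheta-K|+|D^2\hat\vartheta|\le C_\ell\,d_N,
\end{equation}
and $d_N\le C\delta$. Thus $K$ is within $C_\ell\delta$ of the regular matrix $\hat\kappa=\partial\hat\vartheta$. If $\delta$ is small enough, depending on $\eta$, then (\ref{local}) applies and gives $|{\cal A}(\hat\kappa)[D^2\hat\vartheta]|\le2\eta d_N$.

The coefficients in this inequality are far from constant, because $\hat\kappa$ ranges over an annulus. They are removed by the substitution
\begin{equation}\label{F}
F=e^{G(|\hat\kappa|)}\,\frac{\hat\kappa}{|\hat\kappa|},\qquad kG'(k)=\frac{\alpha+\beta}{\alpha-\beta}.
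\end{equation}
Indeed, writing $\hat\kappa=ke^{i\phi}$ in (\ref{Areg}) gives
\[
{\cal A}(\hat\kappa)[D^2\hat\vartheta]=\hat\kappa\{(\alpha+\beta)\db\log k+i(\alpha-\beta)\db\phi\}=(\alpha-\beta)\,\hat\kappa\,\db F/F .
\]
Hence $|\db F|\le C\eta d_N$. Moreover ${\rm Re}\,kG'=(|\alpha|^2-|\beta|^2)/|\alpha-\beta|^2\ne0$, so that $|D\hat\kappa|\le C|DF|$.

For any smooth $g$ and $r<r'$, the Calder\'on-Zygmund inequality with a cutoff gives
\[
\|Dg\|_{L^4(B_r)}\le C\|\db g\|_{L^4(B_{r'})}+C(r'-r)^{-1}\|g\|_{L^4(B_{r'})},
\]
and likewise with $\partial$ in place of $\db$. This is applied to the bounded functions $F$ and $\db\hat\vartheta$, using $\partial(\db\hat\vartheta)=\db\hat\kappa$ for the second. Together they control all of $D^2\hat\vartheta$.

Let $w$ be locally regular on $B_{3R}$ with $R\ge4N$, and put $J(r)=\|d\|_{L^4(B_r)}$. The weight in $d_N$ is integrable, so $\|d_N\|_{L^4(B_r)}\le CJ(r+N)$ with $C$ independent of $N$. The second inequality in (\ref{local}) now gives
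\[
J(r)\le C\eta\,J(r'+N)+CR^{1/2}/(r'-r),\qquad r<r'\le2R-N .
\]
Fix $\eta$ so that $C\eta\le\frac14$; this fixes $\ell$, $N$ and $\delta$. With $R_j=(2-2^{-j})R$ it follows that
\[
J(R_j)\le\tfrac14J(R_{j+1})+C2^jR^{-1/2}\qquad\text{as long as } 2^j\le R/4N .
\]
Iterating, and using $J(2R)\le CR^{1/2}$ at the last step, gives
\begin{equation}\label{J}
J(R)\le CR^{-1/2}+CN^2R^{-3/2}\le CR^{-1/2}.
\end{equation}
If $w$ is locally regular on the whole plane, letting $R\to\infty$ gives $d\equiv0$. By (\ref{fit}), $w$ is then a single pattern $V_p$.

\medskip\noindent{\it The large-scale limit.} Let $w^\e$ be locally regular on $\Omega/\e$, where $\Omega$ is a fixed open set and $\e\to0$. Put $K^\e(X)=K(X/\e)$ and $\Theta^\e(X)=\e\vartheta(X/\e)$. By (\ref{fit}) and (\ref{J}), $K^\e$ is bounded in $W^{1,4}_{\rm loc}$ and $D\Theta^\e-K^\e\to0$ in $L^4_{\rm loc}$. A subsequence of $K^\e$ therefore converges locally uniformly to a limit which is locally of the form $D\Theta$, with $\Theta\in W^{2,4}_{\rm loc}$.

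In the drifting case each $K^\e$ is regular, so $\db\Theta=0$. In the drift-free case, (\ref{J}) gives $d_N=O(\e^{1/2})$ on compact subsets of $\Omega$, so (\ref{local}) eventually applies with any prescribed $\eta$. By (\ref{moll}) and (\ref{J}), $\e^{-1}(D^2\hat\vartheta)(X/\e)$ is bounded in $L^4_{\rm loc}$, and it converges weakly to $D^2\Theta$. It follows that $A(D\Theta)[D^2\Theta]$ has local $L^4$ norm at most a fixed multiple of $\eta$. Since $\eta$ is arbitrary, it vanishes. This completes the proof of the following result.

\begin{theorem}\label{t1}
Assume (A1)--(A3), and either that $\omega\equiv0$ with $|\alpha|\ne|\beta|$ on $I$, or that $c\ne0$ on $I$. There are $\delta$, $C$, $R_0>0$ such that the following hold for steady solutions of (\ref{gov}).
\begin{itemize}
\item[(i)] If $w$ is locally regular on $B_{3R}$ with $R\ge R_0$, then
\[
\Big(\frac1{R^2}\int_{B_R}\big(d+|DK|+|D\vartheta-K|\big)^4dx\Big)^{1/4}\le\frac CR .
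\]
\item[(ii)] If $w$ is locally regular on $\mathbb R^2$, it is exactly one of the periodic patterns $V_p$. If $c\neq0$, this pattern is regular.
\item[(iii)] For any sequence of locally regular solutions on $\Omega/\e$ with $\e\to0$, a subsequence of $K^\e$ converges locally uniformly to some $D\Theta$. In the drift-free case $A(D\Theta)[D^2\Theta]=0$ almost everywhere. In the drifting case $\Theta$ is holomorphic.
\end{itemize}
\end{theorem}

\section{Conformal triangles}

The converse of Theorem~\ref{t1}(iii) is now proved for drifting triangles. Let $\Omega$ be a bounded domain, and let $\kappa(X)$ be holomorphic with $|\kappa|\in I$ on a domain $\Omega_0\supset\overline\Omega$. Let $\Phi$ be a primitive of $\kappa$, and suppose that the periods of $\Phi/\e$, if there are any, lie in $\Lambda$. Constants may now depend on $\Omega$ and $\Omega_0$. By Cauchy's estimates they do not depend on $\kappa$.

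\medskip\noindent{\it An approximate solution.} Put $w_a(x)=U(\Theta(\e x)/\e,\e x)$, where
\[
\Theta=\Phi+\sum_{j=1}^3\e^ju_j(X),\qquad U=W(\theta;|\kappa(X)|)+\sum_{j=1}^3\e^jU_j(\theta,X),
\]
with $U_j$ periodic in $\theta$. The residual is
\[
{\cal R}(\theta,X)=\big((D\Theta)^T\gt+\e\nabla_X\big)^2U+f(U).
\]
It vanishes at order one, because $D\Phi$ is regular. At order $\e^j$ the equation is
\[
LU_j+(\partial_K\Delta_K)[Du_j]\,W=S_j,
\]
where $S_j$ involves only earlier terms. Its solvability condition is
\[
c\,\overline{\kappa\,\db u_j}=\langle\psi_1+i\psi_2,S_j\rangle .
\]
Since $c\kappa\ne0$, this prescribes $\db u_j$. Cutting off the data and convolving with $1/\pi X$ gives a smooth, single-valued $u_j$ on a slightly smaller domain, and then $U_j$ follows from (A2).

After three steps, $\cal R$ and $\gt{\cal R}$ are $O(\e^4)$ on a bounded domain $\Omega_1\supset\overline\Omega$. As $\Delta\Phi=0$, the term $S_1$ is linear in $\nabla|\kappa|$, so $|u_1|\le C\sup|\kappa'|$.

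\medskip\noindent{\it The linearised problem.} Let ${\cal L}=\Delta+f'(w_a)$, and let $\|\cdot\|$ denote the $L^2$ norm in $x$. A linear operator $\cal G$ on $L^2(\Omega/\e)$ will be constructed such that
\begin{equation}\label{inv}
{\cal L}{\cal G}g=g\ \text{ on }\Omega/\e,\qquad \|{\cal G}g\|_{H^2(\Omega_1/\e)}\le C\e^{-1}\|g\| .
\end{equation}

Consider first an exactly periodic regular pattern, and decompose $g\in L^2(\mathbb R^2)$ into Bloch components $e^{i\xi\cdot x}g_\xi$. Fix a small $\xi_0$. For $|\xi|\ge\xi_0$ apply $L_\xi^{-1}$ to $g_\xi$, and for $|\xi|<\xi_0$ apply the inverse of (\ref{bord}) to $(g_\xi,0)$. By Parseval's identity this gives real functions $h(x)$ and $m(x)$, linear in $g$, with
\begin{equation}\label{frozen}
Lh+Mm\cdot\gt W=g,\qquad \|h\|_{H^2}\le C_{\xi_0}\|g\|,\qquad \|D^lm\|\le C\xi_0^l\|g\|
\end{equation}
for $l=0,1,2$. The last constant is independent of $\xi_0$.

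Next take a partition of unity $\sum_j\chi_j^2=1$ with bounded overlap, with supports of diameter $O(\e^{-1/4})$, and with first and second derivatives $O(\e^{1/4})$. On each support meeting $\Omega/\e$, the phase $\Theta/\e$ is within $O(\e^{1/2})$ of a regular affine phase, and $w_a$ is within $O(\e^{1/2})$ of the corresponding periodic pattern. Extend $g$ by zero, solve (\ref{frozen}) for that pattern with data $\chi_jg$, and call the result $(h_j,m_j)$. The sums $h=\sum\chi_jh_j$ and $m=\sum\chi_jm_j$ satisfy
\begin{gather}
\|{\cal L}h+Mm\cdot\gt W-g\|\le C_{\xi_0}\e^{1/4}\|g\|,\qquad \|h\|_{H^2}\le C_{\xi_0}\|g\|,\label{glue}\\
\|m\|\le C\|g\|,\qquad \|Dm\|+\|D^2m\|\le C(\xi_0+\e^{1/4})\|g\| .\nonumber
\end{gather}

The term in $m$ is now produced by a change of phase. Let $b$ be the convolution of $\bar m/(\bar c\kappa)$ with $1/\pi x$, so that $\omega_K[Db]=c\,\overline{\kappa\db b}=m$. Young's inequality and Plancherel's theorem give
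\begin{gather*}
\|b\|_{L^2(\Omega_1/\e)}\le C\e^{-1}\|g\|,\qquad \|Db\|\le C\|g\|,\\
\|D^2b\|+\|D^3b\|\le C(\xi_0+\e^{1/4})\|g\| .
\end{gather*}
Put $\tilde h=b\cdot\gt U+W_K[Db]$, with $W_K$ evaluated at $(\Theta/\e;\kappa)$. In ${\cal L}\tilde h$ the coefficient of $b$ is exactly $\gt{\cal R}$. At each point the coefficient of $Db$ differs by $O(\e)$ from that in (\ref{LE}) for the pattern frozen at that point. Hence
\begin{equation}\label{ht}
{\cal L}\tilde h=Mm\cdot\gt W+O\big(\e^4|b|+\e|Db|+|D^2b|+|D^3b|\big).
\end{equation}
Combining (\ref{glue}) and (\ref{ht}) gives, on $\Omega/\e$,
\[
\|{\cal L}(h+\tilde h)-g\|\le(C\xi_0+C_{\xi_0}\e^{1/4})\|g\| .
\]
Choosing first $\xi_0$ and then $\e$ small makes the factor at most $\frac12$. A Neumann series then gives (\ref{inv}).

\medskip\noindent{\it The exact solution.} The function $w=w_a+{\cal G}g$ is steady on $\Omega/\e$ if
\[
g=-{\cal R}-{\cal N}({\cal G}g),\qquad {\cal N}(h)=f(w_a+h)-f(w_a)-f'(w_a)h .
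\]
Here $\|{\cal R}\|\le C_1\e^3$. Sobolev's inequality on unit discs gives $|{\cal G}g|\le C\e^{-1}\|g\|$ on $\Omega/\e$. On the ball $\|g\|\le2C_1\e^3$ the nonlinear term therefore has norm $O(\e^4)$ and Lipschitz constant $O(\e)$. There is a fixed point, and $|w-w_a|\le C\e^2$. Elliptic regularity makes $w$ smooth, and the following has been proved.

\begin{theorem}\label{t2}
Assume (A1)--(A3) and $c\ne0$ on $I$. Let $\Omega$ be a bounded domain with closure in a domain $\Omega_0$. There are $C,\e_0>0$ with the following property. Let $0<\e<\e_0$, let $\Phi'$ be holomorphic on $\Omega_0$ with $|\Phi'|\in I$, and let the periods of $\Phi/\e$ lie in $\Lambda$. Then (\ref{gov}) has an exact steady solution on $\Omega/\e$ with
\[
\Big|w(x)-W\Big(\frac{\Phi(\e x)}{\e}+u_1(\e x);\,|\Phi'(\e x)|\Big)\Big|\le C\e ,
\]
where $u_1$ is single-valued, $\|u_1\|_{C^2(\Omega)}\le C$ and $|u_1|\le C\sup_{\Omega_0}|\Phi''|$.
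\end{theorem}

If $\Phi$ is fixed and $|\Phi'|$ lies in the interior of $I$, these solutions are locally regular for small $\e$, and $K^\e\to\Phi'$. Within this band, then, the large-scale limits of steady drifting triangles are locally exactly the holomorphic functions. Any nonconstant $\Phi'$ also shows that the rate $1/R$ in Theorem~\ref{t1}(i) cannot be improved.

\section{Explicit triangles and hexagons}

As in~\cite{hoyle}, explicit examples are obtained from complex amplitude equations~\cite{gsk} with isotropic derivatives. The triangle model in \S 4 of~\cite{hoyle} is unsuitable here, because its triangles are saddles. In terms of $S=\sum|z_j|^2$ and $q=z_1z_2z_3+\overline{z_1z_2z_3}$, its potential contains a product $Sq$ but no term in $q^2$. (The terms $2\delta/3a_3$ in the final equations of that section should also be deleted: the Lyapunov density is stationary in the amplitudes and total phase, so its derivative with respect to $k_j^2$ is just $|z_j|^2$.)

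Consider instead, with $\gamma>0$, $\mu$ real and cyclic indices,
\begin{equation}\label{ex}
\partial_tz_j=\Delta z_j+z_j(1-|z_j|^2)+\bar z_{j+1}\bar z_{j+2}\big\{\mu(|z_j|^2-S/3)-\gamma q\big\}.
\end{equation}
This has the form (\ref{gov}) with $n=6$. It has the regular triangles
\[
z_j=\rho\,e^{i(\theta_j+\pi/6)},\qquad \rho^2=1-k^2,
\]
which satisfy (A1) with $P$ a cyclic permutation. Replace $\rho$ by $\rho+u_j+iv_j$, and let $u_0$ and $v_0$ be the means of $u_j$ and $v_j$ over $j$. Linearising gives
\begin{align*}
\partial_tu_j&=\Delta u_j-2{\bf k}_j\cdot\nabla v_j-2\rho^2u_j,\\
\partial_tv_j&=\Delta v_j+2{\bf k}_j\cdot\nabla u_j-2\mu\rho^3(u_j-u_0)-6\gamma\rho^4v_0 .
\end{align*}

Suppose that there is a mode $e^{\sigma t+i\xi\cdot x}$ with ${\rm Re}\,\sigma\ge0$. Put $t_j={\bf k}_j\cdot\xi$ and $a=\sigma+|\xi|^2+2\rho^2$, so that $|a|\ge2\rho^2$ and $u_j=-2it_jv_j/a$. With $\sum|v_j|^2=1$, multiplying the second equation by $\bar v_j$ and summing gives
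\begin{equation}\label{disp}
\sigma+|\xi|^2-\frac4a\sum t_j^2|v_j|^2+18\gamma\rho^4|v_0|^2=\frac{4i\mu\rho^3}{a}\sum(\bar v_j-\bar v_0)\,t_jv_j .
\end{equation}
The imaginary part of the left-hand side is ${\rm Im}\,\sigma$ times a factor at least one. Hence $|{\rm Im}\,\sigma|\le2|\mu|\rho k|\xi|$. Now ${\rm Re}(i/a)={\rm Im}\,\sigma/|a|^2$ and $\sum t_j^2=\frac32k^2|\xi|^2$, so the real part of the right-hand side is at most
\[
2\mu^2k^2|\xi|^2+\sqrt6\,|\mu|\rho k|\xi||v_0|\le\Big(2+\frac1{12\gamma\rho^2}\Big)\mu^2k^2|\xi|^2+18\gamma\rho^4|v_0|^2 .
\]
The real part of (\ref{disp}) therefore forces $\xi=0$ whenever
\begin{equation}\label{band}
\frac{2k^2}{\rho^2}+\Big(2+\frac1{12\gamma\rho^2}\Big)\mu^2k^2<1 .
\end{equation}
This holds on a nonempty band of wavenumbers for every $\mu$ and $\gamma$.

At $\xi=0$ the eigenvalues are $-2\rho^2$ (three times), $-6\gamma\rho^4$ and a semisimple double zero. In the band (\ref{band}), then, the triangles are linearly stable and (A2) and (A3) hold. The adjoint mode $\psi_1+i\psi_2$ acts as the cell average of $(2/3\rho)\sum e_j(v_j-\mu\rho u_j)$, while $\db_\theta^2W$ has $u_j=-\rho e_j^2/4$ and $v_j=0$. Equation (\ref{drift}) gives
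\begin{equation}
c=2\mu\rho .
\end{equation}
Both theorems thus apply for every $\mu\ne0$, and phase waves travel at speed $|\mu|k\sqrt{1-k^2}$. At $\mu=0$ the system is gradient, so an arbitrarily weak nongradient term changes the order of the Cross-Newell equations.

A drift-free example is obtained by replacing $q$ in (\ref{ex}) by $z_1z_2z_3-\overline{z_1z_2z_3}$. The hexagons $z_j=\rho e^{i\theta_j}$ are then steady, and the half turn acts on them as complex conjugation. In the linearisation the term in $\mu$ moves to the first equation, as $+2\mu\rho^3(u_j-u_0)$. The problem is now self-adjoint, with quadratic form at most
\[
-|\xi|^2(|u|^2+|v|^2)-2\rho^2(1-|\mu|\rho)|u|^2+4k|\xi||u||v|-18\gamma\rho^4|v_0|^2 .
\]
If $2k^2<\rho^2(1-|\mu|\rho)$, all growth rates lie below a negative multiple of $|\xi|^2$, and only the translations are neutral at $\xi=0$. Both phase diffusivities are then positive, and Theorem~\ref{t1} applies.

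\section{Flux-divergence form and harmonic defects}

Flux-divergence form is not needed for Theorem~\ref{t1}. Its place is taken by the function (\ref{F}), which exists by symmetry and ellipticity alone.

For drifting triangles the steady equation (\ref{CR}) implies
\[
\nabla\cdot{\bf k}_j=0,\qquad \Delta\Theta_j=0,\qquad j=1,2,3,
\]
where $\Theta_j=e_j\cdot\Theta$. In~\cite{hoyle}, following~\cite{pn}, harmonic phases were obtained as an idealisation, by setting the coefficients of the gradient equations equal to one. For drifting triangles they are forced, whatever the details of the system.

Dislocations are obtained from Theorem~\ref{t2} by taking $\Omega=\{1<|X|<r\}$ for any fixed $r>1$, and
\[
\Phi'=\kappa_0+\frac{\e\lambda}{2\pi iX},\qquad\lambda\in\Lambda,
\]
with $|\kappa_0|$ in the interior of $I$. Here $\Phi''=O(\e)$, so $u_1=O(\e)$. For all large $R=1/\e$ there is therefore an exact steady solution $w=W(\theta;|\kappa_0|)+O(1/R)$ on $R<|x|<rR$, with $\theta=\kappa_0x+(\lambda/2\pi i)\log x$. In components,
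\begin{equation}
\theta_j=e_j\cdot(\kappa_0x)+n_j\arg x+\frac{n_{j+1}-n_{j+2}}{\sqrt3}\log|x| ,
\end{equation}
where the $n_j=e_j\cdot\lambda/2\pi$ are arbitrary integers with zero sum. The choice $(1,-1,0)$ has the topology of the hepta-penta defect. It differs from a superposition of two harmonic dislocations by the logarithmic term, which cancels the shear that would otherwise make the pattern drift.

\section{Conclusion}

The steady Cross-Newell equations have been shown to be a necessary property of locally regular hexagons and triangles, in gradient and nongradient systems alike. For hexagons they are of second order, with coefficients given by the adjoint translation modes. For triangles that drift under shear they are the Cauchy-Riemann equations, and they are also sufficient.

Several questions remain. The time-dependent equations (\ref{cnh}) and (\ref{cnt}) have been derived here only formally. The solutions of Theorem~\ref{t2} are not subject to boundary conditions, their stability has not been studied, and the core of a dislocation has not been constructed. It would be interesting to know which holomorphic function a given sidewall selects, and to describe the crossover $c=O(\e)$, where drift and diffusion compete.

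\end{document}
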